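\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\var}{Var}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\tv}{{\textsc{tv}}}
\newcommand{\sm}{{\mathfrak m}}
\newcommand{\tcut}{t_\sm}
\newcommand{\uni}{{(\textsc{u})}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of universality of cutoff for the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubetzky and Sly proved that on every graph of maximum degree $d$, the stochastic Ising model at inverse-temperature $\beta<\kappa/d$ has cutoff, with an $O(1)$-window, at the time when the squared magnetizations sum to $1$. Their proof analyzes percolation clusters in space-time. Curvature methods have since given short proofs that the window is bounded, but have not recovered its location.

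We give a short, self-contained proof of the whole theorem, with explicit constants and no restriction on $d$. It rests on one differential inequality for the speed at which the law of the chain moves, which forces this speed to stay within a constant factor of the norm of the magnetization vector. The same inequality locates the cutoff from every deterministic starting state, and shows that a uniformly random start nearly halves the mixing time.
\end{abstract}

\maketitle

\section{Introduction}

A classical contraction argument (see~\cite[\S15]{LPW}) shows that the continuous-time Glauber dynamics for the Ising model on an $n$-vertex graph of maximum degree $d$ mixes in time $O(\log n)$ once $\beta d$ is small. At $\beta=0$ the chain is random walk on the hypercube, where much more is true~\cite{Aldous}: the distance to equilibrium falls from near $1$ to near $0$ within a bounded time interval, an instance of the \emph{cutoff phenomenon}. Peres conjectured that cutoff persists at high temperature on transitive graphs (see~\cite{LLP}). Lubetzky and Sly confirmed this on lattices~\cite{LS13,LS16}, and then in~\cite{LS17} on arbitrary graphs for $\beta<\kappa/d$, where they also found the location of the cutoff and showed that its window is $O(1)$.

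The proof in~\cite{LS17} uses information percolation. The updates are traced backward in time and grouped into clusters of three types. One conditions on the clusters of one type and compares the other two using a lemma of Miller and Peres~\cite{MP}. The update rule is rebuilt from a Fourier expansion so that the clusters are subcritical, and their size and length are then shown to have exponential moments. A simpler version for transitive graphs of fixed degree appears in~\cite{LS15}, and Sly and Yang~\cite{SY} recently extended the method to the Potts model on the torus.

A second approach, initiated by Salez~\cite{Salez}, derives cutoff from curvature. Pedrotti and Salez~\cite{PS} gave a short proof that a Poincar\'e inequality for the law at time $t$, uniform in $t$, bounds the width of the window. Together with the curvature estimate of~\cite{Pedrotti}, this yields an $O(1)$-window for the high-temperature Ising model on bounded-degree graphs. As noted in~\cite{SY}, these results do not say when the cutoff occurs.

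Here we show that a curvature computation also gives the location, provided one keeps its second-order term. This proves the theorem of~\cite{LS17} in full, with no update histories or clusters. Beyond elementary calculus on the hypercube, we use only the monotonicity of the dynamics, and only to see that all-plus has the largest magnetizations.

\subsection{Results}
Let $G=(V,E)$ be the underlying graph and $(X_t)$ the dynamics. For a starting state $x$, define the magnetization vector $\sm^x_t=(\E_x X_t(v))_{v\in V}$ and the time
\[
\tcut^x=\inf\Big\{t>0:\ \sum_v \sm_t^x(v)^2\le 1\Big\}\,.
\]
When $x$ is all-plus we simply write $\sm_t$ and $\tcut$. The following is~\cite[Theorem~1]{LS17}, with explicit constants.

\begin{maintheorem}\label{thm:main}
Let $G$ have $n\ge10$ vertices and maximum degree $d$, and let $0\le\beta\le 1/(50d)$. For every $0<\epsilon<1$, the continuous-time heat-bath dynamics for the Ising model on $G$ satisfies
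\begin{align*}
\tmix(1-\epsilon)&\ge \tcut-6\log(1/\epsilon)\,,\\
\tmix(\epsilon)&\le \tcut+2\log(1/\epsilon)\,.
\end{align*}
The same holds for the Metropolis dynamics if $0\le\beta\le1/(150d)$. In both cases $\tcut\asymp\log n$, so every sequence of such graphs with $n\to\infty$ exhibits cutoff at $\tcut$ with an $O(1)$-window.
\end{maintheorem}

The proof follows a single quantity $I_t$, the squared speed of the law of $X_t$ as measured by test functions with unit gradient. The distance to equilibrium at time $t+1$ is at most $\sqrt{I_t}$. The usual curvature argument shows that $I_t$ decays at rate at least $2-O(\beta d)$, which is too crude, since an error in the rate accumulates over a time of order $\log n$. That argument discards a Hessian term. Applying a Poincar\'e inequality to this term instead gives, up to errors $O(\beta d)$ in the coefficients,
\[
\tfrac{d}{dt} I_t\le -4I_t+2|\sm_t^x|^2\,,\qquad\text{whereas}\qquad \tfrac{d}{dt}|\sm^x_t|^2= -2|\sm^x_t|^2\,.
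\]
Hence the ratio $I_t/|\sm_t^x|^2$, which starts near $1$, can never climb to $2$. The errors are now harmless, as they only compete with the gap between the rates $4$ and $2$.

Since the argument treats all starting states alike, it also describes their effect on mixing. Let $\tmix^{(x)}$ be the mixing time from $x$, and $\tmix^\uni$ the mixing time from the uniform distribution.

\begin{maintheorem}\label{thm:init}
For the heat-bath dynamics in the setting of Theorem~\ref{thm:main}, put $\delta=\beta d$.
\begin{enumerate}
\item (Annealed) We have $\tmix^\uni(\epsilon)\le \frac{\log n}{4-16\delta}+1+\log(1/\epsilon)$.
\item (Quenched) For every $x$, both bounds of Theorem~\ref{thm:main} hold with $\tmix^{(x)}$ and $\tcut^x$ in place of $\tmix$ and $\tcut$. Moreover, $\frac{\log n}{2+6\delta}\le\tcut^x\le\tcut\le\frac{\log n}{2-6\delta}$.
\end{enumerate}
\end{maintheorem}

Thus the uniform start mixes by time $(\frac12+O(\delta))\tcut+O(1)$, no deterministic start mixes before $(1-O(\delta))\tcut-O(1)$, and all-plus mixes at $\tcut+O(1)$. This contains~\cite[Theorem~2]{LS17}, which treats fixed $d$ and almost every $x$.

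Several ingredients have antecedents. Lemma~\ref{lem:var} is the local Poincar\'e inequality of Bakry--\'Emery theory and its reverse form~\cite{BE,BGL}, and the former is also the input to~\cite{PS}. The quantity $I_t$ is a discrete version of the metric speed in optimal transport (cf.~\cite{Otto,Maas}). Fathi, Indrei and Ledoux~\cite{FIL} applied a Poincar\'e inequality to the Hessian term to improve the decay of Fisher information for centered measures under the Ornstein--Uhlenbeck flow, and Lemma~\ref{lem:speed} is a discrete, non-centered analogue of their step. Commutation relations between the Glauber generator and discrete gradients are used in~\cite{CCZ}, and in~\cite{SK} to locate the cutoff of the Sherrington--Kirkpatrick model to leading order. The test function in our lower bound is that of~\cite{LS17}. What we add is the comparison of $I_t$ with the magnetization (Lemma~\ref{lem:speed} and Proposition~\ref{prop:compare}).

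\subsection*{Organization}
In \S\ref{sec:framework} we define $I_t$ and state two lemmas. Theorem~\ref{thm:main} is deduced from them in \S\ref{sec:cutoff}, and the lemmas are proved in \S\ref{sec:gradient}. Theorem~\ref{thm:init} is proved in \S\ref{sec:init}.

\section{The speed of the stochastic Ising model}\label{sec:framework}

\subsection{Preliminaries}
Let $\Omega=\{\pm1\}^V$. We write $|\cdot|$ for the Euclidean norm, $\mu(f)$ for the mean of $f$ under $\mu$ (taken coordinatewise if $f$ is vector-valued), and a dot for a time derivative.

\subsubsection*{Mixing time}
Let $\mu_t$ be the law of $X_t$, let $\pi$ be the stationary measure, and put
\[
d_\tv(t)=\|\mu_t-\pi\|_\tv=\max_{B\subset\Omega}|\mu_t(B)-\pi(B)|\,.
\]
This is nonincreasing in $t$. The mixing time from $\mu_0$ is $\inf\{t\geq 0:d_\tv(t)\le\epsilon\}$, and $\tmix(\epsilon)=\max_x\tmix^{(x)}(\epsilon)$. Throughout, \emph{$\mu_0$ is either a point mass or the uniform measure}.

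\subsubsection*{Glauber dynamics}
The Ising measure is $\pi(\sigma)\propto\exp(\beta\sum_{uv\in E}\sigma_u\sigma_v)$. Let $\sigma^v$ be $\sigma$ with the spin at $v$ flipped, and set
\[
\partial_vf(\sigma)=\tfrac12\sigma_v\big(f(\sigma)-f(\sigma^v)\big)\,,\qquad \nabla f=(\partial_vf)_{v\in V}\,,\qquad |\nabla^2f|^2=\sum_{v,w}(\partial_v\partial_wf)^2\,.
\]
The operators $\partial_v$ commute, $\partial_vf$ does not depend on $\sigma_v$, and $\partial_v\sigma_w=\one_{\{v=w\}}$. Write the rate at which $\sigma_v$ flips as $\frac12(1-\sigma_vg_v(\sigma))$, and let $g=(g_v)_{v\in V}$. The generator is then
\begin{equation}\label{eq:gen}
Lf=\sum_v\tfrac12(1-\sigma_vg_v)\big(f(\sigma^v)-f(\sigma)\big)=(g-\sigma)\cdot\nabla f\,.
\end{equation}
With $P_t=e^{tL}$ we have $\mu_t=\mu_0P_t$ and $\frac d{dt}\mu_t(f)=\mu_t(Lf)$.

We use the high-temperature assumption in the following form: there is a symmetric nonnegative matrix $A$ such that, for all $v,w$,
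\begin{equation}\label{eq:weak}
|g_v|\le\delta\,,\qquad|\partial_wg_v|\le A_{vw}\,,\qquad\sum_uA_{vu}\le\delta\,,\qquad\text{where }\delta\le\tfrac1{50}\,.
\end{equation}
In particular, $A$ has operator norm at most $\delta$. Both dynamics satisfy~\eqref{eq:weak}. Indeed, let $S_v=\sum_{w\sim v}\sigma_w$.
\begin{enumerate}
\item[(i)] \emph{Heat-bath.} Here $g_v=\tanh(\beta S_v)$, so we may take $A_{vw}=\beta\one_{\{v\sim w\}}$ and $\delta=\beta d$.
\item[(ii)] \emph{Metropolis.} The flip rate is $1\wedge e^{-2\beta\sigma_vS_v}$. We run this chain at half speed, which doubles both $\tmix$ and $\tcut$, so it suffices to prove Theorem~\ref{thm:main} for the slowed chain. Then $g_v=\sigma_v\psi(2\beta\sigma_vS_v)$, where $\psi(z)=(1-e^{-z})\vee0$ is $1$-Lipschitz and vanishes for $z\le0$. We may take $A_{vw}=2\beta\one_{\{v\sim w\}}+\beta d\,\one_{\{v=w\}}$ and $\delta=3\beta d$.
\end{enumerate}
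All flip rates are positive, so $\mu_t$ has full support for $t>0$, and $\mu_t\to\pi$. The symmetry $\sigma\mapsto-\sigma$ gives $\pi(\sigma)=\pi(g)=0$ in $\R^V$. By~\eqref{eq:gen}, the magnetization vector $m_t=\mu_t(\sigma)$ satisfies
\begin{equation}\label{eq:mdot}
\dot m_t+m_t=\mu_t(g)\,.
\end{equation}
Finally, in both dynamics the rate of a flip from minus to plus increases with the neighboring spins, and the rate of the opposite flip decreases. For such rates $P_t$ preserves increasing functions~\cite[\S III.2]{Liggett}. Thus $\sm_t^x(v)$ lies between its values for all-minus and all-plus, namely $-\sm_t(v)$ and $\sm_t(v)$, and so
\begin{equation}\label{eq:mono}
|\sm^x_t|\le|\sm_t|\qquad\text{for all }x\in\Omega\,.
\end{equation}

\subsection{The speed}
For $t>0$ define
\begin{equation}\label{eq:I}
I_t=\max_{f:\Omega\to\R}\ \mu_t\big(2Lf-|\nabla f|^2\big)\,.
\end{equation}
The expression is unchanged when a constant is added to $f$, so we may require $f$ to vanish at all-plus. On such functions the quadratic form $\mu_t(|\nabla f|^2)$ is positive definite, since $\mu_t$ has full support. Hence there is a unique maximizer $f_t$, determined by the linear system
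\begin{equation}\label{eq:EL}
\mu_t(\nabla f_t\cdot\nabla h)=\mu_t(Lh)\qquad\text{for all }h:\Omega\to\R\,,
\end{equation}
and $f_t$ and $I_t$ are smooth in $t$. Taking $h=f_t$ gives $I_t=\mu_t(|\nabla f_t|^2)$. By Cauchy--Schwarz in~\eqref{eq:EL},
\begin{equation}\label{eq:CS}
\Big|\frac d{dt}\mu_t(h)\Big|^2\le I_t\,\mu_t(|\nabla h|^2)\qquad\text{for all }h\,,
\end{equation}
which is why we call $\sqrt{I_t}$ the speed. Also, \eqref{eq:gen} gives $2Lf-|\nabla f|^2\le|g-\sigma|^2$ pointwise, so
\begin{equation}\label{eq:apriori}
I_t\le(1+\delta)^2n\,.
\end{equation}

We need two lemmas, both proved in \S\ref{sec:gradient}. The first compares variances with gradients.

\begin{lemma}\label{lem:var}
For every $f:\Omega\to\R$ and $t\ge0$,
\[
\var_{\mu_t}(f)\le(1+4\delta)\,\mu_t(|\nabla f|^2)\qquad\text{and}\qquad\mu_t(|\nabla P_1f|^2)\le\tfrac15\var_{\mu_{t+1}}(f)\,.
\]
\end{lemma}

The second says that the part of $I_t$ not accounted for by the magnetization speeds up its decay.

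\begin{lemma}\label{lem:speed}
For every $t>0$ we have $|\dot m_t|^2\le I_t$ and
\[
\dot I_t\le-(2-4\delta)I_t-(2-12\delta)\big(I_t-|\dot m_t|^2\big)\,.
\]
\end{lemma}

\section{Constant-window cutoff from the worst starting state}\label{sec:cutoff}

\subsection{Upper bound modulo Lemmas~\ref{lem:var} and~\ref{lem:speed}}
We first integrate the speed to bound the distance to equilibrium and the right-hand side of~\eqref{eq:mdot}.

\begin{claim}\label{clm:integrate}
For every $t>0$,
\[
d_\tv(t+1)\le\sqrt{I_t/18}\qquad\text{and}\qquad|\dot m_t+m_t|\le2\delta\sqrt{I_t}\,.
\]
\end{claim}

\begin{proof}
By Lemma~\ref{lem:speed}, $\sqrt{I_s}\le e^{-(1-2\delta)(s-t)}\sqrt{I_t}$ for $s\ge t$. So if $h$ satisfies $\mu_s(|\nabla h|^2)\le a^2$ for all $s$, then~\eqref{eq:CS} yields
\[
|\mu_t(h)-\pi(h)|\le a\int_t^\infty\sqrt{I_s}\,ds\le\frac{a\sqrt{I_t}}{1-2\delta}\,.
\]
For the first bound take $h=P_1\one_B$ with $B\subset\Omega$, so that the left-hand side is $|\mu_{t+1}(B)-\pi(B)|$. An indicator has variance at most $\frac14$, so Lemma~\ref{lem:var} allows $a^2=\frac1{20}$, and $20(1-2\delta)^2>18$.

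For the second bound take $h=b\cdot g$ with $b\in\R^V$ a unit vector. By~\eqref{eq:mdot} and $\pi(g)=0$, the left-hand side is $|b\cdot(\dot m_t+m_t)|$. Since $|\partial_wh|\le\sum_vA_{vw}|b_v|$ and $A$ has norm at most $\delta$, we may take $a=\delta$.
\end{proof}

The main step is to show that the speed stays tied to the magnetization at all times.

\begin{proposition}\label{prop:compare}
If $\mu_0$ is a point mass, then $I_t<2|m_t|^2$ for all $t>0$.
\end{proposition}

\begin{proof}
This holds for small $t$, by~\eqref{eq:apriori} and $|m_0|^2=n$. Suppose that it fails, and let $T>0$ be the first time at which $I_T=2|m_T|^2$. On $(0,T]$, Claim~\ref{clm:integrate} gives
\begin{equation}\label{eq:m-ode}
|\dot m_t+m_t|\le3\delta|m_t|\,,\qquad\text{and hence}\qquad -(2+6\delta)|m_t|^2\le\frac d{dt}|m_t|^2\le-(2-6\delta)|m_t|^2\,.
\end{equation}
In particular $m_T\ne0$, so $I_T>0$. Moreover $|\dot m_T|^2\le\frac12(1+3\delta)^2I_T\le0.6\,I_T$. By Lemma~\ref{lem:speed}, \eqref{eq:m-ode} and $\delta\le\frac1{50}$,
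\[
\frac d{dt}\Big|_{t=T}\big(I_t-2|m_t|^2\big)\le\big(-1.92-1.76\cdot0.4+2.12\big)I_T<0\,.
\]
This is impossible for a function that is negative on $(0,T)$ and vanishes at $T$.
\end{proof}

Now fix any starting state $x$, so that $m_t=\sm_t^x$. By the proposition and Claim~\ref{clm:integrate}, the inequalities~\eqref{eq:m-ode} hold for all $t>0$, and therefore
\begin{equation}\label{eq:decay}
e^{-(1+3\delta)s}\le\frac{|\sm^x_{t+s}|}{|\sm^x_t|}\le e^{-(1-3\delta)s}\qquad\text{for all }s,t\ge0\,.
\end{equation}
Since $|\sm_0^x|^2=n\ge10$, the norm $|\sm^x_t|$ equals $1$ at $t=\tcut^x$, and
\begin{equation}\label{eq:order}
1<\frac{\log n}{2+6\delta}\le\tcut^x\le\frac{\log n}{2-6\delta}\,.
\end{equation}
For $t>1$, combining Claim~\ref{clm:integrate}, Proposition~\ref{prop:compare} and~\eqref{eq:decay} with $e^{1+3\delta}<3$ gives
\begin{equation}\label{eq:upper}
d_\tv(t)\le\sqrt{I_{t-1}/18}\le\tfrac13|\sm^x_{t-1}|\le|\sm^x_t|\,.
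\end{equation}
Take $t=\tcut+s$ with $s=2\log(1/\epsilon)$. By~\eqref{eq:mono} and~\eqref{eq:decay}, from every starting state $d_\tv(t)\le|\sm_t|\le e^{-s/2}=\epsilon$. This is the upper bound in Theorem~\ref{thm:main}.\qed

\subsection{Lower bound}\label{sec:lower}
Fix a starting state $x$ and a time $t\geq0$, and consider the linear function $f(\sigma)=m_t\cdot\sigma$. It satisfies $\mu_t(f)=|m_t|^2$, $\pi(f)=0$ and $\nabla f\equiv m_t$. By Lemma~\ref{lem:var}, its variance is at most $(1+4\delta)|m_t|^2$ under every $\mu_s$, and hence also under the limit $\pi$.

We conclude with a standard second-moment bound (cf.~\cite[\S7.3]{LPW}). Couple $X\sim\mu_t$ and $Y\sim\pi$ so that $\P(X\ne Y)=d_\tv(t)$, and let $Z=f(X)-f(Y)$. Then $\E Z=|m_t|^2$ and $\var(Z)\le4(1+4\delta)|m_t|^2\le5|m_t|^2$, so Cauchy--Schwarz gives
\[
d_\tv(t)\ge\P(Z\ne0)\ge\frac{(\E Z)^2}{\E [Z^2]}\ge\frac{|m_t|^2}{|m_t|^2+5}\,.
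\]
Take $t=\tcut^x-s$ with $s=6\log(1/\epsilon)$; if this is negative there is nothing to prove. By~\eqref{eq:decay} we have $|m_t|^2\ge e^s$. Since $5+e^s\ge6e^{s/6}$ by the AM--GM inequality,
\[
1-d_\tv(t)\le\frac5{5+e^s}<e^{-s/6}=\epsilon\,.
\]
Thus $\tmix^{(x)}(1-\epsilon)\ge\tcut^x-6\log(1/\epsilon)$. Choosing $x$ to be all-plus gives the lower bound in Theorem~\ref{thm:main}, and $\tcut\asymp\log n$ by~\eqref{eq:order}.\qed

\section{Analysis of the gradient}\label{sec:gradient}

\subsection{A Bochner inequality}
Both lemmas follow from one pointwise inequality. Put $\rho=2-4\delta$. By~\eqref{eq:gen}, the operator $\Gamma f=L(f^2)-2fLf$ is given by $\Gamma f=2\sum_v(1-\sigma_vg_v)(\partial_vf)^2$, so
\begin{equation}\label{eq:Gamma}
(2-2\delta)|\nabla f|^2\le\Gamma f\le(2+2\delta)|\nabla f|^2\,.
\end{equation}

\begin{lemma}\label{lem:bochner}
For every $f:\Omega\to\R$,
\[
L|\nabla f|^2-2\nabla f\cdot\nabla Lf\ge\rho\big(|\nabla f|^2+|\nabla^2f|^2\big)\,.
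\]
\end{lemma}

\begin{proof}
We have the product rule $\partial_v(FH)=F\,\partial_vH+(\partial_vF)(H-2\sigma_v\partial_vH)$. Apply it with $F=g_w-\sigma_w$ and $H=\partial_wf$, and sum over $w$. Since $\partial_v\partial_vf=0$, we get
\[
\partial_vLf=L\partial_vf-\partial_vf+R_v\,,\qquad\text{where}\quad R_v=\sum_w(\partial_vg_w)\big(\partial_wf-2\sigma_v\partial_v\partial_wf\big)\,.
\]
Therefore
\[
L|\nabla f|^2-2\nabla f\cdot\nabla Lf=\sum_v\Gamma(\partial_vf)+2|\nabla f|^2-2\sum_vR_v\,\partial_vf\,.
\]
The first sum on the right is at least $(2-2\delta)|\nabla^2f|^2$, by~\eqref{eq:Gamma}. For the last one, \eqref{eq:weak} and the inequality $2|ab|\le a^2+b^2$ give
\[
2\sum_v|R_v\,\partial_vf|\le\sum_{v,w}A_{vw}\Big(3(\partial_vf)^2+(\partial_wf)^2+2(\partial_v\partial_wf)^2\Big)\le4\delta|\nabla f|^2+2\delta|\nabla^2f|^2\,.\qedhere
\]
\end{proof}

\subsection{Variance bounds: Proof of Lemma~\ref{lem:var}}
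Fix $t$. For $0\le s\le t$ put $h_s=P_{t-s}f$ and $\phi(s)=\mu_s(|\nabla h_s|^2)$. Since $\dot h_s=-Lh_s$, Lemma~\ref{lem:bochner} gives
\begin{equation}\label{eq:phi}
\dot\phi(s)=\mu_s\big(L|\nabla h_s|^2-2\nabla h_s\cdot\nabla Lh_s\big)\ge\rho\,\phi(s)\,.
\end{equation}
Similarly $\frac d{ds}\mu_s(h_s^2)=\mu_s(\Gamma h_s)$, while $\mu_s(h_s)$ is constant. Hence
\begin{equation}\label{eq:var}
\var_{\mu_t}(f)=\var_{\mu_0}(h_0)+\int_0^t\mu_s(\Gamma h_s)\,ds\,.
\end{equation}
We have $\var_{\mu_0}(h_0)\le\phi(0)$. This is trivial for a point mass, and for the uniform measure it reads $\sum_{S\ne\emptyset}\hat h_0(S)^2\le\sum_S|S|\,\hat h_0(S)^2$ in the Walsh basis. By~\eqref{eq:Gamma}, \eqref{eq:phi} and $1\le(2+2\delta)/\rho\le1+4\delta$,
\[
\var_{\mu_t}(f)\le\phi(0)+\frac{2+2\delta}\rho\big(\phi(t)-\phi(0)\big)\le(1+4\delta)\phi(t)\,,
\]
which is the first inequality. For $t\ge1$, the same three relations~\eqref{eq:Gamma}--\eqref{eq:var} give
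\[
\var_{\mu_t}(f)\ge\rho\int_{t-1}^t\phi(s)\,ds\ge(e^\rho-1)\,\phi(t-1)\ge5\,\mu_{t-1}(|\nabla P_1f|^2)\,,
\]
which is the second.\qed

\subsection{Decay of the speed: Proof of Lemma~\ref{lem:speed}}
Fix $t>0$ and write $f=f_t$. As $f$ is a critical point in~\eqref{eq:I}, only the dependence of $\mu_t$ on $t$ contributes to $\dot I_t$. Using~\eqref{eq:EL} with $h=Lf$, and then Lemma~\ref{lem:bochner},
\[
\dot I_t=\mu_t\big(2L(Lf)-L|\nabla f|^2\big)=\mu_t\big(2\nabla f\cdot\nabla Lf-L|\nabla f|^2\big)\le-\rho I_t-\rho\,\mu_t(|\nabla^2f|^2)\,.
\]
Next, \eqref{eq:EL} with $h=\sigma_v$ shows that $\mu_t(\partial_vf)=\dot m_t(v)$. Applying Lemma~\ref{lem:var} to each $\partial_vf$ therefore yields
\[
0\le I_t-|\dot m_t|^2=\sum_v\var_{\mu_t}(\partial_vf)\le(1+4\delta)\,\mu_t(|\nabla^2f|^2)\,.
\]
The lemma follows from these two displays and $\rho/(1+4\delta)\ge2-12\delta$.\qed

\section{Mixing from other initial conditions}\label{sec:init}
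We now read off the two parts of Theorem~\ref{thm:init}.

\subsection{Annealed analysis}
If $\mu_0$ is uniform, then $m_t\equiv0$ by symmetry, and Lemma~\ref{lem:speed} becomes $\dot I_t\le-(4-16\delta)I_t$. Together with~\eqref{eq:apriori} and Claim~\ref{clm:integrate}, this gives
\[
d_\tv(t+1)\le\sqrt n\,e^{-(2-8\delta)t}\qquad\text{for all }t>0\,.
\]
The right-hand side is at most $\epsilon$ at $t=\frac{\log n}{4-16\delta}+\log(1/\epsilon)$.\qed

\subsection{Quenched analysis}
For any $x$, \eqref{eq:upper} and~\eqref{eq:decay} give $d_\tv(\tcut^x+s)\le e^{-s/2}$ for $s\ge0$, so $\tmix^{(x)}(\epsilon)\le\tcut^x+2\log(1/\epsilon)$. The lower bound on $\tmix^{(x)}(1-\epsilon)$ was proved for every $x$ in \S\ref{sec:lower}. The bounds on $\tcut^x$ and $\tcut$ follow from~\eqref{eq:order} and~\eqref{eq:mono}.\qed

\end{document}
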